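\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,dsfont,tikz-cd,hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Example}[Definition]{Example}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
 {\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}{\end{genericthm*}}

\newcommand{\kk}{\mathds{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cZ}{\mathcal{Z}}
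\newcommand{\fC}{\mathfrak{C}}\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\Mod}{\mathbf{Mod}}\newcommand{\Bimod}{\mathbf{Bimod}}
\newcommand{\Rep}{\mathbf{Rep}}\newcommand{\Ver}{\mathbf{Ver}}
\newcommand{\Vect}{\mathbf{Vect}}\newcommand{\SVect}{\mathbf{SVect}}
\newcommand{\TVect}{\mathbf{2Vect}}
\newcommand{\Aut}{\mathcal{A}ut}\newcommand{\Out}{\mathcal{O}ut}
\newcommand{\B}{\mathrm{B}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\FP}{FPdim}\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Inv}{Inv}

\title{The Classification of Fusion 2-Categories\\ in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify fusion 2-categories over an algebraically closed field of characteristic $p>0$ in terms of braided fusion 1-categories, finite groups, and cohomological data. No separability hypothesis is made. Every fusion 2-category is obtained, in an essentially unique way, by gauging a subgroup of order prime to $p$ in a crossed product of $\Mod(\cB)$ by a finite group, where the symmetric center of the braided fusion 1-category $\cB$ is infinitesimal. We deduce that there are only finitely many fusion 2-categories of any given rank. In particular, Ocneanu rigidity holds for fusion 2-categories in every characteristic.
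\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Fusion 2-categories were introduced in \cite{DR} as the input for state sum invariants of 4-manifolds. Their module theory is governed by rigid and separable algebras, which were studied over an arbitrary field in \cite{D7}. In characteristic zero, the questions raised there have been answered. Every rigid algebra in a fusion 2-category is separable, and every fusion 2-category is Morita equivalent to a connected one \cite{D9}. These results led to the classification of fusion 2-categories in characteristic zero \cite{DHJF}, which has rank finiteness and Ocneanu rigidity among its consequences.

Over an algebraically closed field $\kk$ of characteristic $p>0$, rigid algebras need not be separable, and this route to a classification breaks down in two places. Firstly, Drinfeld centers are no longer semisimple, already for $\TVect_{\mathbb{Z}/p}$. Secondly, the argument of \cite{D9} begins by removing the symmetric center of $\Omega\fC$, the braided fusion 1-category of endomorphisms of the unit of $\fC$, by means of a separable algebra. In characteristic $p$, a symmetric fusion 1-category is described by a finite group scheme in the Verlinde category $\Ver_p$ \cite{O}, and a separable algebra can only remove the group of components of this group scheme. We call a symmetric fusion 1-category \emph{infinitesimal} if nothing is left to remove, that is, if it does not contain $\Rep(H)$ for any non-trivial finite group $H$. Besides $\Vect$ and $\SVect$, examples include $\Ver_p$, and $\Vect_A$ for any finite abelian $p$-group $A$.

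We show that it is not necessary to remove the infinitesimal part.

\begin{namedthm*}{Theorems \ref{thm:group} and \ref{thm:invertible}}
Let $\fG$ be a fusion 2-category such that the symmetric center of $\Omega\fG$ is infinitesimal. Then the connected components of $\fG$ form a group, and each of them contains an invertible object.
\end{namedthm*}

\noindent In characteristic zero and for $\Omega\fG=\Vect$ or $\SVect$, this is the theorem of Johnson-Freyd and Yu \cite{JFY}. The invertible objects are produced by condensing a separable algebra. To find that algebra, we prove that every braided fusion 1-category is generated by its symmetric center together with a canonical separable subcategory (theorem \ref{thm:splitting}).

To a braided fusion 1-category $\cB$ we attach a higher group $\Out(\cB)$. It is the homotopy quotient of the 2-group $\Aut(\cB)$ of braided autoequivalences by the Picard 3-group of $\cB$. Its homotopy groups are finite, except for $\pi_3=\kk^\times$. Our main result is the following.

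\begin{namedthm*}{Theorem \ref{thm:classification}}
Equivalence classes of fusion 2-categories over $\kk$ are in bijection with equivalence classes of the following data: a braided fusion 1-category $\cB$ with infinitesimal symmetric center, a finite group $G$, a subgroup $H\subseteq G$ of order prime to $p$, and a homotopy commutative square
$$\begin{tikzcd}[sep=small]
\B H\arrow[r]\arrow[d] & \B\Aut(\cB)\arrow[d]\\
\B G\arrow[r] & \B\Out(\cB).
\end{tikzcd}$$
\end{namedthm*}

\noindent The order of $G$ may be divisible by $p$. When the symmetric center of $\Omega\fC$ is Tannakian, which is automatic for $p=2$, we unpack the square in corollary \ref{cor:explicit}. One then finds the data of \cite[Theorem A]{DHJF}, together with two new ingredients: a $G$-module $A$ of $p$-power order, and a class in $H^3(G;A)$.

Following \cite{DHJF}, the \emph{rank} of $\fC$ is the number of its connected components times the number of simple objects of $\Omega\fC$.

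\begin{namedthm*}{Theorem \ref{thm:rank}}
There are only finitely many equivalence classes of fusion 2-categories over $\kk$ of any given rank.
\end{namedthm*}

\noindent In particular, a finite semisimple 2-category carries only finitely many fusion structures. Such statements are usually proven by showing that first order deformations are trivial. That is false here, as $H^4(\mathbb{Z}/p;\kk)\neq 0$.

Several ideas come from earlier work. The reduction by gauging is that of \cite{D9}. The presentation of the answer as a square is modeled on \cite{DHJF}, and the treatment of crossed products is an instance of extension theory \cite{ENO2, Dext}. Lemma \ref{lem:hom} elaborates on a computation of \cite{JFY}, and theorem \ref{thm:splitting} is patterned on M\"uger's factorization theorem \cite{Mu}. As in characteristic zero, braided fusion 1-categories are an input of the classification. In particular, we do not classify the infinitesimal symmetric ones. Nor do our methods settle Ocneanu rigidity for arbitrary fusion 1-categories in characteristic $p$.

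\subsection*{Outline}

Section \ref{sec:prelim} collects the results that we use. In section \ref{sec:centralizers}, we study the centralizer of a symmetric fusion subcategory in a non-semisimple Drinfeld center. Section \ref{sec:infinitesimal} contains the two structure theorems. In section \ref{sec:classification}, we prove the classification and rank finiteness, and give examples.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\kk$ is algebraically closed of characteristic $p>0$, and all categories and functors are $\kk$-linear.

\subsection{Finite Tensor 1-Categories}

A tensor subcategory is a full subcategory closed under sums, subquotients, tensor products, and duals. We write $\cK_1\vee\cK_2$ for the tensor subcategory generated by $\cK_1$ and $\cK_2$. In a braided 1-category $\cB$, we write $\cK'$ for the centralizer of $\cK$, and $\cZ_{(2)}(\cB)$ for the symmetric center. We use the following facts.

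\begin{enumerate}
\item[(T1)] A surjective tensor functor between finite tensor 1-categories preserves projective objects. Hence, the image of a fusion 1-category is fusion. If source and target have the same Frobenius--Perron dimension, such a functor is an equivalence \cite[Sections 6.1 and 6.3]{EGNO}.

\item[(T2)] The center $\cZ(\cD)$ of a fusion 1-category is a non-degenerate braided finite tensor 1-category of dimension $\FP(\cD)^2$, and the forgetful functor $F:\cZ(\cD)\to\cD$ is surjective \cite{EGNO}. Every tensor subcategory $\cK\subseteq\cZ(\cD)$ satisfies $\FP(\cK)\FP(\cK')=\FP(\cD)^2$ \cite[Theorem 4.9]{Sh}. Consequently $\cK''=\cK$, and taking centralizers exchanges $\cap$ and $\vee$.

\item[(T3)] A fusion 1-category is \emph{separable} if its center is semisimple, or equivalently if its global dimension is non-zero \cite{DSPS}. Fusion subcategories of a separable one are separable. Separable braided fusion 1-categories lift to characteristic zero. Lifting is injective on equivalence classes, and induces isomorphisms on groups of braided autoequivalences and on Picard groups \cite[Section 9]{ENO}, \cite{Et}.
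\end{enumerate}

\subsection{Symmetric Fusion 1-Categories}\label{sub:symmetric}

Let $\cE$ be a symmetric fusion 1-category. There is a symmetric tensor functor $\omega:\cE\to\Ver_p$ \cite{O}, which is unique up to isomorphism \cite{EOV}. The coend $\cO=\bigoplus_{E\in\Irr(\cE)}E^*\otimes E$ is a commutative Hopf algebra in $\cE$, whose augmentation ideal we denote by $J$. Its image $\omega(\cO)$ is the algebra of functions $\cO(\Gamma)$ on a finite group scheme $\Gamma$ in $\Ver_p$. As a coalgebra, $\cO(\Gamma)$ is the sum of the simple coalgebras $\omega(E)^*\otimes\omega(E)$. Thus, the 1-category $\Rep(\Gamma)$ of representations in $\Ver_p$ is $\cE\boxtimes\Ver_p$.

Every simple object $L\not\cong\one$ of $\Ver_p$ satisfies $S^p(L)=0$ \cite{EOV}. In a commutative algebra of $\Ver_p$, such subobjects therefore generate a nilpotent ideal. It follows that the algebra is a finite product of local algebras with residue field $\kk$. The local factors of $\cO(\Gamma)$ are indexed by a finite group $\pi_0(\Gamma)$, and we write $\cO(\Gamma^0)$ for the factor at the identity.

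The idempotents of $\cO(\Gamma)$ span the Hopf subalgebra $\kk^{\pi_0(\Gamma)}$. This is a sum of some of the above simple coalgebras, so it equals $\omega(\cO_0)$ for the coend $\cO_0\subseteq\cO$ of a fusion subcategory $\cE_0\subseteq\cE$. For $E\in\Irr(\cE_0)$, the object $\omega(E)^*\otimes\omega(E)$ is a multiple of $\one$, so that $\omega(E)$ lies in $\SVect$. Hence $\cE_0\simeq\Rep(\pi_0(\Gamma),z)$, where $z$ is the parity automorphism of $\omega$, and $|\pi_0(\Gamma)|$ is prime to $p$. If $p=2$, then $\Ver_2=\Vect$ and $z=1$.

We set $\cE_{et}:=\Rep(\pi_0(\Gamma)/\langle z\rangle)$. It is the largest subcategory of $\cE$ of the form $\Rep(H)$ with $H$ a finite group.

\begin{Definition}
We call $\cE$ \emph{infinitesimal} if $\cE_{et}=\Vect$, that is, if $\cE_0$ is $\Vect$ or $\SVect$.
\end{Definition}

De-equivariantization by $\Rep(H)\subseteq\cE$ replaces $\Gamma$ by the kernel of $\Gamma\to H$. The result is therefore infinitesimal if and only if $\Rep(H)=\cE_{et}$.

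\begin{Lemma}\label{lem:local}
Let $\cE$ be infinitesimal, and let $a_1,a_2$ be commutative algebras in $\cE$ with $\Hom(\one,a_i)=\kk$. Then the only idempotents of $\Hom(\one,a_1\otimes a_2)$ are $0$ and $1$.
\end{Lemma}
\begin{proof}
The coaction $\omega(a_i)\to\omega(a_i)\otimes\cO(\Gamma)$ preserves idempotents. So the span of the idempotents of $\omega(a_i)$ is a subcomodule whose coaction lands in $\kk^{\pi_0(\Gamma)}$. This subcomodule is even, and $\pi_0(\Gamma)=\langle z\rangle$, so it is trivial. It is thus contained in $\Hom(\one,a_i)=\kk$, and $\omega(a_i)$ is local. Then $\omega(a_1)\otimes\omega(a_2)$ is local as well.
\end{proof}

\subsection{Fusion 2-Categories}\label{sub:F2C}

We use the definitions of \cite[Section 1.4]{D7}. In particular, all 2-condensation monads in a fusion 2-category split, and $\Mod(\cD)$ denotes the 2-category of \emph{separable} module 1-categories over $\cD$. For any braided fusion 1-category $\cB$, the 2-category $\Mod(\cB)$ is a fusion 2-category, and has finitely many simple objects \cite{D5}.

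Let $\fC$ be a fusion 2-category with product $\Box$ and unit $I$, and put $\cB=\Omega\fC=\End(I)$. If $f:X\to Y$ is a non-zero 1-morphism and $Y$ is simple, then the counit $f\circ f^*\Rightarrow Id_Y$ splits, so that $Y$ is a condensate of $X$. We write $\fC^0$ for the full sub-2-category on sums of simple objects connected to $I$. The 2-functor $\Hom(I,-)$ is a monoidal equivalence $\fC^0\simeq\Mod(\cB)$ \cite{D5}.

For any object $X$, the interchanger provides monoidal functors
$$\lambda_X,\rho_X:\cB\to\cZ(\End(X)),\qquad \lambda_X(b)=b\,\Box\, Id_X,\quad\rho_X(b)=Id_X\Box\, b.$$
We choose conventions so that $\lambda_X$ is braided. Then $\rho_X$ is braided for the reversed braiding, and the two images centralize each other. We drop the subscript when no confusion can arise.

A separable algebra $M$ in $\End(X)$ is a 2-condensation monad. If $Y$ is its splitting, then $\End(Y)$ is the 1-category of $M$-$M$-bimodules. By naturality of the interchanger, $\lambda_Y(b)$ is the bimodule $\lambda_X(b)\otimes M$, with left action defined through the half-braiding of $\lambda_X(b)$. The same holds for $\rho$.

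\begin{Lemma}\label{lem:hom}
Let $d,d'\in\End(X)$ and $e,e'\in\End(Y)$. The isomorphisms $\rho(b)\Box Id_Y\cong Id_X\Box\lambda(b)$ induce a bijection
$$\bigoplus_{b\in\Irr(\cB)}\Hom(d,d'\circ\rho(b))\otimes\Hom(\lambda(b)\circ e,e')\longrightarrow\Hom(d\Box e,d'\Box e').$$
Moreover, let ${}^\sharp X$ and $Y^\sharp$ be the duals with coevaluations $I\to{}^\sharp X\Box X$ and $I\to Y\Box Y^\sharp$. If ${}^\sharp X\Box X$ and $Y\Box Y^\sharp$ lie in $\fC^0$, then every object of $\End(X\Box Y)$ is a summand of some $d\Box e$.
\end{Lemma}
\begin{proof}
By duality, $d,d'$ correspond to $u,u':I\to{}^\sharp X\Box X$, and $e,e'$ to $v,v':I\to Y\Box Y^\sharp$. Then $d\Box e$ corresponds to $u\Box v$. Using adjoints and the semisimplicity of $\cB$, we find
$$\Hom(u\Box v,u'\Box v')\cong\Hom_\cB({}^*u'\circ u,\,v^*\circ v')\cong\bigoplus_b\Hom(u,u'\circ b)\otimes\Hom(v\circ b,v').$$
This is the first claim. Under the hypothesis of the second, we can choose $u$ and $v$ such that $u\circ u^*$ and $v\circ v^*$ contain the identities as summands. Any $w:I\to{}^\sharp X\Box X\Box Y\Box Y^\sharp$ is then a summand of $(u\Box v)\circ b\cong(u\circ b)\Box v$, where $b=(u^*\Box v^*)\circ w\in\cB$.
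\end{proof}

\subsection{Gauging}

Let $H$ be a finite group of order prime to $p$. Then $U=\Vect_H$ is a separable algebra in $\TVect_H$, and $V=\Vect$ is a separable algebra in $\Mod(\Rep(H))$. We use the same letters for their images under monoidal 2-functors.

In any Cauchy complete monoidal 2-category, relative tensor products over separable algebras exist. They are splittings of 2-condensation monads, and give rise to a Morita 3-category \cite{D8}. The theorem of \cite{D8} on Morita equivalence assumes local separability, which we cannot do. The next lemma is what we need instead.

\begin{Lemma}\label{lem:gauging}
The assignments $\fC\mapsto\Bimod_\fC(V)$ and $\fG\mapsto\Bimod_\fG(U)$ are inverse bijections between equivalence classes of multifusion 2-categories with a monoidal 2-functor from $\Mod(\Rep(H))$, and of multifusion 2-categories with a monoidal 2-functor from $\TVect_H$.
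\end{Lemma}
\begin{proof}
The fusion 2-categories $\TVect_H$ and $\Bimod_{\TVect_H}(U)\simeq\Mod(\Rep(H))$ are locally separable, so that \cite{D8} applies to them. They are the endomorphism 2-categories of two objects in their common Morita 3-category. Between these objects there are 1-morphisms $f$ and $g$, adjoint on both sides, such that
$$f\circ g\simeq U,\qquad g\circ f\simeq V,\qquad f\circ_Vg\simeq Id,\qquad g\circ_Uf\simeq Id.$$
A monoidal 2-functor $\TVect_H\to\fG$ induces a 3-functor on Morita 3-categories. It preserves these relations, as every 2-functor preserves 2-condensations. Put $\fC=\Bimod_\fG(U)$. Then $Z\mapsto g\circ Z\circ f$ is a monoidal equivalence $\fG\simeq\Bimod_\fC(V)$ under $\TVect_H$, with inverse $N\mapsto f\circ_VN\circ_Vg$. The other composite is treated in the same way.

Bimodules over a separable algebra form a finite semisimple 2-category \cite[Theorem 3.1.6]{D7}. It remains to check rigidity. A free bimodule $g\circ Z\circ f$ has duals, being a composite of 1-morphisms with adjoints. Every bimodule is a condensate of a free one, as in \cite[Lemma 3.1.1]{D7}. Finally, a condensate of an object with a dual has a dual, obtained by splitting the mate of the 2-condensation monad.
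\end{proof}

\section{Centralizers of Symmetric Subcategories}\label{sec:centralizers}

\subsection{The Monodromy Filtration}

Let $\cD$ be a fusion 1-category, and $\cE\subseteq\cZ(\cD)$ a symmetric fusion subcategory. For $M$ in $\cZ(\cD)$, the double braiding followed by evaluation gives morphisms $E^*\otimes E\otimes M\to M$. By the hexagon axioms, they assemble into an action $\cO\otimes M\to M$ of the algebra $\cO$, which is natural in $M$. The object $M$ lies in $\cE'$ if and only if $J$ acts by zero. Likewise, it lies in $\cE_0'$ if and only if the augmentation ideal $J_0$ of $\cO_0$ acts by zero.

\begin{Lemma}\label{lem:filtration}
The subcategory $\cE_0'$ is a direct summand of $\cZ(\cD)$. Every $M\in\cE_0'$ has a finite filtration $M=M_0\supseteq M_1\supseteq\dots\supseteq0$ such that $M_n/M_{n+1}$ lies in $\cE'$ and is a quotient of $J^n\otimes(M/M_1)$.
\end{Lemma}
\begin{proof}
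The characteristic function of the identity of $\pi_0(\Gamma)$ is invariant under conjugation, so it defines an idempotent $\one\to\cO_0$. It acts naturally on all objects, and acts as the identity precisely on those of $\cE_0'$. This proves the first claim.

Let $M_n$ be the image of $J^n\otimes M\to M$. The algebra $\omega(\cO/\cO J_0)=\cO(\Gamma^0)$ is local, so that $J^n\subseteq\cO J_0$ for large $n$. For such $n$, we have $M_n=0$. The two properties of $M_n/M_{n+1}$ follow from the associativity of the action.
\end{proof}

\begin{Lemma}\label{lem:surjective}
If $\cE$ is infinitesimal, then $F:\cE'\to\cD$ is surjective.
\end{Lemma}
\begin{proof}
By lemma \ref{lem:filtration}, the subcategories $\cE'$ and $\cE_0'$ have the same simple objects. As $\cD$ is semisimple, it is enough to show that $F:\cE_0'\to\cD$ is surjective. If $\cE_0=\Vect$, this is (T2).

Otherwise, $p$ is odd, and $\cE_0$ is generated by an invertible object $\psi$ of order two with self-braiding $-1$. The double braiding with $\psi$ defines a grading $\cZ(\cD)=\cZ_+\oplus\cZ_-$ with $\cZ_+=\cE_0'$. Let $\cD_\pm$ be spanned by the summands of objects of $F(\cZ_\pm)$. These two subcategories are closed under duals, multiply according to their signs, and together contain all simple objects of $\cD$. If they share a simple object, then $\one\in\cD_-$. Hence $\cD_-\subseteq\cD_-\otimes\cD_-\subseteq\cD_+$, and we are done.

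If they do not, then $\cD=\cD_+\oplus\cD_-$ is a grading. Let $\chi$ be $\one$ with half-braiding $\pm1$ on $\cD_\pm$. Then $\chi$ and $\psi$ have the same double braiding with every object, so $\chi\cong\psi$ by non-degeneracy. But the self-braiding of $\chi$ is $+1$, a contradiction.
\end{proof}

\subsection{Splitting Braided Fusion 1-Categories}

\begin{Theorem}\label{thm:splitting}
Let $\cB$ be a braided fusion 1-category with symmetric center $\cE$. There is a canonical separable fusion subcategory $\cA\subseteq\cB$ such that
$$\cB=\cE\vee\cA\qquad\text{and}\qquad\cE\cap\cA=\cZ_{(2)}(\cA)=\cE_0.$$
In particular, $\cB\simeq\cE\boxtimes_{\cE_0}\cA$.
\end{Theorem}
\begin{proof}
We take centralizers in $\cZ(\cB)$. By (T2), we have $\cB'=\cB^{rev}$. As $\cE=\cB\cap\cB^{rev}$, it follows that $\cE'=\cB\vee\cB^{rev}$. This is the image of $\cB\boxtimes\cB^{rev}$, so it is semisimple by (T1).

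Let $\cP\subseteq\cE_0'$ be the tensor subcategory of objects all of whose composition factors lie in $\cE$. As $\cE'$ is semisimple, we have
\begin{equation}\label{eqn:meet}\cE'\cap\cP=\cE.\end{equation}
Let $P$ be the projective cover of $\one$ in $\cE_0'$, filtered as in lemma \ref{lem:filtration}. The quotient $P/P_1$ is non-zero and lies in $\cE'$. It is therefore semisimple, and so equals $\one$. Hence each $P_n/P_{n+1}$ is a quotient of $J^n\in\cE$, which shows that $P\in\cP$. Any simple object $X$ of $\cE_0'$ lies in $\cE'$, and is a quotient of the projective object $X\otimes P$. Thus, every object of $\cE_0'$ is a quotient of a sum of objects $X\otimes P$, and
\begin{equation}\label{eqn:join}\cE'\vee\cP=\cE_0'.\end{equation}
Taking centralizers in \eqref{eqn:meet} and \eqref{eqn:join} gives $\cE\vee\cP'=\cE'$ and $\cE\cap\cP'=\cE_0$.

We set $\cA:=\cB\cap\cP'$, so that $\cE\cap\cA=\cE_0$. A simple object $b$ of $\cB\subseteq\cE'$ is a summand of $E\otimes Q$, for some simple $E\in\cE$ and $Q\in\cP'$. Then $Q$ is a summand of $E^*\otimes b$, so that $Q\in\cA$. This proves $\cB=\cE\vee\cA$. An object which centralizes $\cA$ therefore centralizes $\cB$ as soon as it lies in $\cB$, whence $\cZ_{(2)}(\cA)=\cE\cap\cA$.

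By the first paragraph applied to $\cA$, the centralizer of $\cE_0$ in $\cZ(\cA)$ is semisimple. By lemma \ref{lem:filtration}, it is a direct summand. So the unit of $\cZ(\cA)$ is projective, and $\cA$ is separable.

Finally, the right adjoint of the surjective braided functor $\cE\boxtimes\cA\to\cB$ sends $\one$ to the canonical algebra $K=\bigoplus_{E\in\Irr(\cE_0)}E^*\boxtimes E$. By \cite[Proposition 6.1]{BN}, this identifies $\cB$ with the 1-category of $K$-modules, which is $\cE\boxtimes_{\cE_0}\cA$.
\end{proof}

\section{Fusion 2-Categories with Infinitesimal Symmetric Center}\label{sec:infinitesimal}

In this section, $\fG$ is a fusion 2-category, $\cB=\Omega\fG$, and we assume that $\cE=\cZ_{(2)}(\cB)$ is infinitesimal.

\subsection{The Group of Components}

\begin{Theorem}\label{thm:group}
If $X$ and $Y$ are simple, then all the simple summands of $X\Box Y$ lie in a single connected component. Consequently, $\pi_0(\fG)$ is a group, and $\fG$ is faithfully graded by it with trivial part $\fG^0$.
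\end{Theorem}
\begin{proof}
By lemma \ref{lem:hom}, we have
\begin{equation}\label{eqn:end}
\End(Id_{X\Box Y})\cong\bigoplus_{b\in\Irr(\cB)}\Hom(Id_X,\rho(b))\otimes\Hom(\lambda(b),Id_Y).
\end{equation}
In particular, $X\Box Y\neq0$. Let $\varepsilon$ be the idempotent projecting onto those summands of $X\Box Y$ that lie in a given component. Write its $b$-component as $\sum_ix_i\otimes y_i$, with the $x_i$ non-zero and the $y_i$ linearly independent.

There are no non-zero 1-morphisms between distinct components. So the two whiskerings of $\varepsilon$ with any 1-endomorphism of $X\Box Y$ agree. We apply this to $d\Box Id_Y$ with $d\in\End(X)$, and use the injectivity in lemma \ref{lem:hom}. We find that $d\circ x_i$ is equal to $x_i\circ d$ followed by the half-braiding $\rho(b)\circ d\cong d\circ\rho(b)$. In other words, $x_i:\one\to\rho(b)$ is a morphism in $\cZ(\End(X))$.

We claim that this forces $b\in\cE$ whenever the $b$-component is non-zero. Given $c\in\cB$, let $t:b\to b\otimes c\otimes c^*$ be the mate of the difference between the double braiding and the identity of $b\otimes c$. The double braiding with $\one$ is trivial, so that $\rho(t)\cdot x_i=0$ by naturality. As $\rho$ is exact, $t$ is not a monomorphism. As $b$ is simple, $t=0$. This proves the claim.

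Let $a_1,a_2\in\cE$ be the values at the unit of the right adjoints to $\rho_X:\cE\to\End(X)$ and $\lambda_Y:\cE\to\End(Y)$. These functors are central, so $a_1$ and $a_2$ are commutative algebras. As $X$ and $Y$ are simple, $\Hom(\one,a_i)=\kk$. The part of \eqref{eqn:end} indexed by $\Irr(\cE)$ is
$$\bigoplus_{b\in\Irr(\cE)}\Hom(b^*,a_1)\otimes\Hom(b,a_2)\cong\Hom(\one,a_1\otimes a_2).$$
The composite of $x\otimes y$ and $x'\otimes y'$ is represented by the tensor products of $x$ with $x'$ and of $y$ with $y'$. So this is an isomorphism of algebras. By lemma \ref{lem:local}, $\varepsilon$ is $0$ or $1$.

The component of $X\Box Y$ depends only on those of $X$ and $Y$, because $\Box$ preserves 2-condensations in each variable. This makes $\pi_0(\fG)$ a monoid. The coevaluation 1-morphisms are non-zero, so duals provide inverses.
\end{proof}

\subsection{Invertible Objects}

\begin{Proposition}\label{prop:centralizers}
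Let $X$ be simple, and $\cD=\End(X)$. Then $\lambda,\rho:\cB\to\cZ(\cD)$ are fully faithful, and their images are each other's centralizers. In particular, $\FP(\cD)=\FP(\cB)$.
\end{Proposition}
\begin{proof}
By theorem \ref{thm:group}, the object $X\Box X^\sharp$ lies in $\fG^0\simeq\Mod(\cB)$. It corresponds to $\Hom(I,X\Box X^\sharp)\simeq\cD$, with $\cB$ acting through $\lambda$. Hence $\cN:=\End(X\Box X^\sharp)$ is the 1-category of $\cB$-module endofunctors of $\cD$. By the double dual theorem \cite[Theorem 7.12.11]{EGNO}, the action of $\cB$ is an equivalence $\cB\simeq\End_\cN(\cD)$.

Taking mates identifies $\End(X^\sharp)$ with $\cD^{mop}$. So $\Box$ gives a monoidal functor $\Phi:\cD\boxtimes\cD^{mop}\to\cN$, under which $d\boxtimes e$ acts on $\cD$ by $x\mapsto d\otimes x\otimes e$. Restriction along $\Phi$ is a functor $\End_\cN(\cD)\to\cZ(\cD)$. Its composite with the above equivalence is $\lambda$.

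We now apply lemma \ref{lem:hom} with $Y=X^\sharp$. Every object of $\cN$ is a summand of one in the image of $\Phi$. The morphisms between objects in the image are generated by those coming from $\cD\boxtimes\cD^{mop}$ and by the isomorphisms
$$\beta_b:\Phi(\rho(b)\boxtimes\one)\cong\Phi(\one\boxtimes\rho(b)).$$
The latter act on $\cD$ by the half-braidings $\rho(b)\otimes x\cong x\otimes\rho(b)$. It follows that restriction along $\Phi$ is fully faithful. Its image consists of those $W\in\cZ(\cD)$ for which the bimodule structure of $W\otimes-$ is natural with respect to all the $\beta_b$. This naturality says that the half-braiding $\rho(b)\otimes W\to W\otimes\rho(b)$ of $\rho(b)$ is inverse to that of $W$.

Thus, $\lambda$ is fully faithful with image $\rho(\cB)'$. The same argument in the monoidal opposite of $\fG$ applies to $\rho$. The last statement follows from (T2).
\end{proof}

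\begin{Theorem}\label{thm:invertible}
Every connected component of $\fG$ contains an invertible object.
\end{Theorem}
\begin{proof}
Let $X$ be simple, and let $\cA\subseteq\cB$ be given by theorem \ref{thm:splitting}. We first find a simple object $Y$ connected to $X$ such that
\begin{equation}\label{eqn:leftright}
F\lambda_Y(b)\cong F\rho_Y(b)\quad\text{in }\End(Y),\text{ for every }b\in\cA.
\end{equation}
The tensor product $m:\cA\boxtimes\cA^{rev}\to\cA$ is a surjective central functor. Its right adjoint sends $\one$ to a commutative algebra $L$, and identifies $m$ with the free module functor $W\mapsto W\otimes L$. The 1-category of $L$-$L$-bimodules is $\cZ(\cA)$. It is semisimple, so $L$ is separable. This is the step that would fail with $\cB$ in place of $\cA$.

Consider the braided functor $\Psi:\cA\boxtimes\cA^{rev}\to\cZ(\End(X))$ given by $b\boxtimes c\mapsto\lambda(b)\otimes\rho(c)$. Let $\widetilde Y$ be the splitting of the non-zero separable algebra $F\Psi(L)$. As recalled in section \ref{sub:F2C}, the 1-morphisms $b\Box Id_{\widetilde Y}$ and $Id_{\widetilde Y}\Box b$ are the images under $F\Psi$ of the bimodules $W\otimes L$, for $W=b\boxtimes\one$ and $W=\one\boxtimes b$ respectively. As $L$ is commutative, the left action on $W\otimes L$ is the right action precomposed with the inverse braiding. So this bimodule depends only on the underlying right module, that is, on $m(W)$. In both cases $m(W)=b$. Therefore, any simple summand $Y$ of $\widetilde Y$ satisfies \eqref{eqn:leftright}.

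We now work in $\cZ(\End(Y))$. By proposition \ref{prop:centralizers}, we have
$$\lambda(\cE)=\lambda(\cB)\cap\rho(\cB)=\rho(\cE),\qquad\text{whence}\qquad\lambda(\cE)'=\lambda(\cB)\vee\rho(\cB).$$
By lemma \ref{lem:surjective}, the images of $F\lambda$ and $F\rho$ together generate $\End(Y)$. These two images coincide, because $\cB=\cE\vee\cA$, $\lambda(\cE)=\rho(\cE)$, and \eqref{eqn:leftright} holds. So $F\lambda$ and $F\rho$ are both surjective. As $\FP(\End(Y))=\FP(\cB)$, they are equivalences by (T1).

The objects $Y\Box Y^\sharp$ and ${}^\sharp Y\Box Y$ of $\fG^0\simeq\Mod(\cB)$ correspond to $\End(Y)$, with $\cB$ acting through $\lambda$ and $\rho$ respectively. Both are therefore equivalent to $I$, and $Y$ is invertible.
\end{proof}

\begin{Corollary}\label{cor:grouplike}
If $\Omega\fG$ is symmetric and infinitesimal, then every simple object of $\fG$ is invertible.
\end{Corollary}
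\begin{proof}
Here $\cB=\cE$, so that $\lambda_Y(\cB)=\rho_Y(\cB)$ for every simple $Y$. The last two paragraphs of the above proof then apply to $Y$.
\end{proof}

\section{The Classification}\label{sec:classification}

\subsection{Crossed Products}

Let $\cB$ be a braided fusion 1-category, and $\fR=\Mod(\cB)$. As $\fR$ is the Cauchy completion of the full sub-2-category on its unit, its monoidal autoequivalences form the 2-group $\Aut(\cB)$ of braided autoequivalences of $\cB$. The invertible objects of $\fR$ form a 3-group $\fR^\times$. Its homotopy groups are a finite group $\Pic(\cB)$, the group $\Inv(\cB)$ of invertible objects of $\cB$, and $\kk^\times$.

For $\varphi$ in $\Aut(\cB)$, let $\fR_\varphi$ be the $\fR$-$\fR$-bimodule 2-category $\fR$ with right action twisted by $\varphi$. It is free of rank one on either side. So relative tensor products of such bimodules exist, and $\fR_\varphi\boxtimes_\fR\fR_{\varphi'}\simeq\fR_{\varphi\varphi'}$.

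\begin{Definition}
We write $\Out(\cB)$ for the monoidal 3-groupoid of bimodule 2-categories equivalent to some $\fR_\varphi$, and all equivalences between them.
\end{Definition}

To lift such a bimodule along $\Aut(\cB)\to\Out(\cB)$ is to choose a free generator of the underlying left module. We therefore have a fiber sequence
\begin{equation}\label{eqn:fiber}\B\fR^\times\to\B\Aut(\cB)\to\B\Out(\cB).\end{equation}
It yields $\pi_3\Out(\cB)=\kk^\times$, and an exact sequence
\begin{multline}\label{eqn:les}
1\to\pi_2\Out(\cB)\to\Inv(\cB)\to\mathrm{Aut}^\otimes(Id_\cB)\to\pi_1\Out(\cB)\\
\to\Pic(\cB)\to\pi_0\Aut(\cB)\to\pi_0\Out(\cB)\to1.
\end{multline}

\begin{Definition}
Let $G$ be a finite group. A \emph{crossed product} of $\fR$ by $G$ is a $G$-graded monoidal 2-category $\fG=\boxplus_g\fG_g$ with an identification $\fG_e\simeq\fR$, such that each $\fG_g$ contains an invertible object $X_g$.
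\end{Definition}

We have $\fG_g=\fR\Box X_g$, so that a crossed product is always a fusion 2-category. The next lemma is the formal part of extension theory \cite{ENO2,Dext}, and does not depend on the characteristic.

\begin{Lemma}\label{lem:crossed}
Crossed products of $\fR$ by $G$ correspond to pointed maps $\B G\to\B\Out(\cB)$. For a subgroup $H\subseteq G$, grading preserving monoidal 2-functors $\TVect_H\to\fG$ correspond to pointed lifts of $\B H\to\B\Out(\cB)$ to $\B\Aut(\cB)$.
\end{Lemma}
\begin{proof}
A $G$-graded algebra with trivial part $\fR$ is the same thing as a unit preserving lax monoidal functor $g\mapsto\fG_g$ from $G$ to $\fR$-$\fR$-bimodules. If $\fG$ is a crossed product, then $X_g$ freely generates $\fG_g$ on either side, and $X_g\Box X_h$ freely generates $\fG_{gh}$. So this functor is strong monoidal and lands in $\Out(\cB)$. Conversely, given a strong monoidal functor $G\to\Out(\cB)$, the product of free generators of $\fG_g$ and $\fG_{g^{-1}}$ is a free generator of $\fR$, hence is invertible. So the free generators of $\fG_g$ are exactly its invertible objects.

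This also identifies the 3-group $\fG^\times$ with the fiber product of $G$ and $\Aut(\cB)$ over $\Out(\cB)$. The second claim follows, as monoidal 2-functors $\TVect_H\to\fG$ are the same as maps of 3-groups $H\to\fG^\times$.
\end{proof}

\subsection{The Main Theorem}

\begin{Definition}
A \emph{classifying datum} consists of a braided fusion 1-category $\cB$ with infinitesimal symmetric center, a finite group $G$, a subgroup $H\subseteq G$ of order prime to $p$, pointed maps $\B H\to\B\Aut(\cB)$ and $\B G\to\B\Out(\cB)$, and a pointed homotopy between the two resulting maps $\B H\to\B\Out(\cB)$. Two data are equivalent if they become homotopic after transport along a braided equivalence and an isomorphism of pairs of groups.
\end{Definition}

By theorem \ref{thm:splitting}, the first item amounts to an infinitesimal symmetric fusion 1-category $\cE$, together with a separable braided fusion 1-category $\cA$ whose symmetric center is $\cE_0\in\{\Vect,\SVect\}$. By lemma \ref{lem:crossed}, a classifying datum determines a crossed product $\fG$ and a monoidal 2-functor $\iota:\TVect_H\to\fG$.

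\begin{Theorem}\label{thm:classification}
The assignment $(\fG,\iota)\mapsto\Bimod_\fG(U)$ is a bijection from equivalence classes of classifying data to monoidal equivalence classes of fusion 2-categories over $\kk$.
\end{Theorem}
\begin{proof}
Call a pair $(\fG,\iota:\TVect_H\to\fG)$ \emph{admissible} if $\fG$ is fusion, $\cZ_{(2)}(\Omega\fG)$ is infinitesimal, and $\iota(h)\notin\fG^0$ for all $h\neq e$. By theorems \ref{thm:group} and \ref{thm:invertible}, such a $\fG$ is a crossed product of $\Mod(\Omega\fG)$ by $G=\pi_0(\fG)$, and $\iota$ embeds $H$ in $G$. So, by lemma \ref{lem:crossed}, equivalence classes of admissible pairs are equivalence classes of classifying data.

Call a pair $(\fC,\Mod(\Rep(H))\to\fC)$ \emph{admissible} if $\fC$ is fusion, and the corresponding braided functor $\Rep(H)\to\Omega\fC$ is an equivalence onto $\cZ_{(2)}(\Omega\fC)_{et}$. Every fusion 2-category underlies an admissible pair. This pair is unique up to equivalence and isomorphism of $H$, since symmetric equivalences between the 1-categories $\Rep(H)$ come from group isomorphisms. It remains to show that the bijection of lemma \ref{lem:gauging} preserves admissibility in both directions.

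Let $\fC$ be admissible, and $\fG=\Bimod_\fC(V)$. The algebra $V$ in $\fC^0\simeq\Mod(\Omega\fC)$ is the de-equivariantization $\cB:=(\Omega\fC)_H$. Its bimodule endomorphisms are the objects of $\cZ(\cB)$ that centralize the image $\cB$ of $\Omega\fC$. So $\Omega\fG$ is $\cB$, up to reversing the braiding. In particular, $\fG$ is fusion. The symmetric center of $\cB$ is $\cZ_{(2)}(\Omega\fC)_H$, which is infinitesimal. Furthermore, $U$ is the free bimodule $V\Box V$, so that
$$\bigoplus_{h\in H}\Hom_\fG(\iota(h),I)\simeq\Hom_\fG(V\Box V,V)\simeq\Hom_\fC(I,V)\simeq\cB.$$
The summand for $h=e$ already has as many simple objects as $\cB$. So the other summands vanish, and $\fG$ is admissible.

Conversely, let $\fG$ be admissible, and $\fC=\Bimod_\fG(U)$. A right $U$-module endomorphism of $U$ is a 1-morphism $I\to U$. By admissibility, this is an object $b$ of $\cB=\Omega\fG$. A compatible left module structure is a coherent family of isomorphisms $Id_{\iota(h)}\Box b\cong b\Box Id_{\iota(h)}$. Hence, $\Omega\fC$ is the equivariantization $\cB^H$ for the conjugation action, and $\Rep(H)\to\cB^H$ is the canonical embedding into the symmetric center. As $\cZ_{(2)}(\cB^H)_H=\cZ_{(2)}(\cB)$ is infinitesimal, its image is $\cZ_{(2)}(\cB^H)_{et}$. So $\fC$ is admissible.
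\end{proof}

\begin{Corollary}\label{cor:cosets}
If $\fC$ corresponds to a datum with groups $H\subseteq G$, then $\pi_0(\fC)\cong H\backslash G/H$.
\end{Corollary}
\begin{proof}
Every $U$-$U$-bimodule is a condensate of a sum of free bimodules $U\Box X_g\Box U$. The identity of such a bimodule corresponds to the inclusion of the summand $X_g$, which is a simple 1-morphism. So $U\Box X_g\Box U$ is simple. There is a non-zero 1-morphism $X_{g'}\to U\Box X_g\Box U$ if and only if $g'\in HgH$.
\end{proof}

\subsection{Rank Finiteness}

The only ingredient of a classifying datum that we cannot control by lifting is the infinitesimal symmetric center. We treat it by adapting the classical argument for the rigidity of linearly reductive groups.

\begin{Proposition}\label{prop:symmetric}
For each $r$, there are only finitely many infinitesimal symmetric fusion 1-categories with at most $r$ simple objects. Each has only finitely many braided autoequivalences up to isomorphism.
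\end{Proposition}
\begin{proof}
We use the notation of section \ref{sub:symmetric}, and put $R=\cO(\Gamma)$. By (T1), every closed subgroup of $\Gamma$ has a semisimple 1-category of representations. Let $N\subseteq R$ be the ideal generated by the simple subobjects not isomorphic to $\one$. Then $R/N=\cO(T)$ for an ordinary finite group scheme $T$. By Nagata's theorem \cite{Na}, $T^0$ is diagonalizable. Conjugation by $z$ is the parity automorphism, which is trivial on $\cO(T)$. So $T=T^0\times\langle z\rangle$ is diagonalizable.

Let $W=J/J^2\in\cE$, and let $W_1$ be the sum of the simple subobjects of $\omega(W)$ not isomorphic to $\one$. By the tensor product decomposition of \cite{Ve} (see also \cite{Ma2}, and \cite{Ma1} for $p=3$), there is an isomorphism of algebras
\begin{equation}\label{eqn:decomposition}R\cong\cO(T)\otimes S(W_1)\end{equation}
compatible with the projections to $\cO(T)$.

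\emph{Step 1: $\FP(\cE)$ is bounded.} Let $\ell$ be the length of $\omega(W)$, which we may assume to be positive, and put $\cO^0=\cO/\cO J_0$. By \eqref{eqn:decomposition}, $\omega(\cO^0)$ is a tensor product of $\ell$ algebras of length at least two. So $\FP(\cO^0)\geq2^\ell$.

Every simple constituent $Y$ of $\cO^0$ occurs in a tensor power of $W$. It then occurs in one of exponent less than $r$, since the sets of constituents of $(\one\oplus W)^{\otimes n}$ increase strictly until they stabilize. Hence $\FP(Y)\leq(p\ell)^r$. The multiplicity of $Y$ in $\cO$ is $\sum_E[E\otimes Y:E]\leq r\FP(Y)$. Altogether,
$$2^\ell\leq\FP(\cO^0)\leq r^2(p\ell)^{2r}.$$
This bounds $\ell$, and so it bounds $\FP(\cE)=\FP(\cO)\leq2\FP(\cO^0)$. There are thus finitely many possibilities for $T$ and $W_1$.

\emph{Step 2: finitely many $\Gamma$ have given $T$ and $W_1$.} Fix the algebra $R$ of \eqref{eqn:decomposition}. Let $\mathbb X$ be the affine scheme of finite type of coassociative algebra maps $R\to R\otimes R$ that lift the coproduct of $\cO(T)$. It is acted on by the group scheme $\mathbb G$ of algebra automorphisms of $R$ that induce the identity of $\cO(T)$.

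We claim that $\mathbb G$ is smooth. The algebra $\cO(T^0)$ is presented by generators $t_i$ and relations $t_i^{q_i}=1$, where the $q_i$ are powers of $p$. Every $y\in\Hom(\one,N)$ satisfies $y^p=0$, because $S^p(L)=0$ for simple $L\not\cong\one$ and the $p$-th power is additive. So an endomorphism of $R$ lifting the identity is given by an arbitrary morphism $W_1\to R$ and arbitrary elements $y_i\in\Hom(\one,N)$, with $t_i\mapsto t_i+y_i$. This remains true after extension of scalars. Hence $\mathbb G$ is open in an affine space.

Consider the point of $\mathbb X$ given by $\Gamma$. A tangent vector there is a first order deformation of the group law, that is, a Hochschild 2-cocycle of $\Gamma$ with values in the adjoint representation. It is a coboundary, as $\Rep(\Gamma)$ is semisimple. So the deformation is induced by a derivation of $R$. This derivation preserves $N$. The induced derivation of $\cO(T)$ is compatible with the coproduct, since the latter is not deformed. It therefore vanishes, as $T$ is diagonalizable. This shows that the orbit map $\mathbb G\to\mathbb X$ is surjective on tangent spaces. As $\mathbb G$ is smooth, the orbit is open, and $\mathbb X$ has only finitely many open orbits.

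Finally, $\cE$ is one of the finitely many fusion subcategories of $\Rep(\Gamma)$. This proves the first statement.

\emph{Step 3: autoequivalences.} By the uniqueness of $\omega$, every braided autoequivalence of $\cE$ is induced by an automorphism of $\Gamma$. If there were infinitely many of these, the affine algebraic group $\mathrm{Aut}(\Gamma)$ would contain $\mathbb G_a$ or $\mathbb G_m$.

The Lie algebra of $\mathrm{Aut}(\Gamma)$ consists of Hochschild 1-cocycles with values in the adjoint representation. By semisimplicity, these are the inner derivations given by $\Hom(\one,\mathrm{Lie}(\Gamma))=\mathrm{Lie}(T)$. They act diagonalizably on $R$, which excludes $\mathbb G_a$.

A copy of $\mathbb G_m$ would define a non-trivial grading of $\cO(\Gamma^0)$, and so of $\omega(W)$. Up to changing its sign, some weight of $\omega(W)$ is positive. Divide $\cO(\Gamma^0)$ by the ideal generated by the part of degree $\leq0$ of its augmentation ideal. The quotient is a non-trivial graded Hopf algebra $Q=\one\oplus Q_n\oplus\cdots$ with $n>0$ and $Q_n\neq0$. The subcomodule $\one\oplus Q_n$ is an extension of comodules with trivial coaction. It does not split, as the coinvariants of $Q$ are $\one$. This contradicts semisimplicity for closed subgroups of $\Gamma$.
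\end{proof}

\begin{Theorem}\label{thm:rank}
There are only finitely many equivalence classes of fusion 2-categories over $\kk$ of any given rank.
\end{Theorem}
\begin{proof}
Let $\fC$ have rank $r$, and consider its classifying datum. As $\Rep(H)\subseteq\Omega\fC$, the group $H$ has at most $r$ conjugacy classes. So its order is bounded, by Landau's theorem. By corollary \ref{cor:cosets}, we have $|G|\leq r|H|^2$. The 1-category $\cB\simeq\cE\boxtimes_{\cE_0}\cA$ has at most $r|H|$ simple objects.

By proposition \ref{prop:symmetric}, there are finitely many possibilities for $\cE$, each with finitely many braided autoequivalences. The same holds for $\cA$ by (T3), since in characteristic zero there are finitely many braided fusion 1-categories of a given rank \cite{JMNR}, each with finitely many autoequivalences \cite[Theorem 2.31]{ENO}. Hence there are finitely many possibilities for $\cB$.

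A braided autoequivalence of $\cB$ preserves $\cE$ and $\cA$. It is determined by its restrictions to them, up to an automorphism of the algebra $K$ from the proof of theorem \ref{thm:splitting}. There are at most two such automorphisms. So $\pi_0\Aut(\cB)$ is finite. The groups $\Inv(\cB)$, $\mathrm{Aut}^\otimes(Id_\cB)$, and $\Pic(\cB)$ are finite as well. By \eqref{eqn:les}, all the homotopy groups of $\B\Out(\cB)$ and of $\B\fR^\times$ are finite, apart from the top one, which is $\kk^\times$.

The cohomology of a finite group with coefficients in a finite module or in $\kk^\times$ is finite in each positive degree. By obstruction theory, there are finitely many pointed homotopy classes of maps $\B G\to\B\Out(\cB)$. By \eqref{eqn:fiber}, each has finitely many classes of lifts over $\B H$. We conclude by theorem \ref{thm:classification}.
\end{proof}

\begin{Corollary}[Ocneanu rigidity]
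Up to monoidal equivalence, only finitely many fusion 2-categories have a given underlying finite semisimple 2-category.
\end{Corollary}
\begin{proof}
The unit is one of finitely many simple objects, so the rank is bounded.
\end{proof}

\subsection{Examples}

We unpack theorem \ref{thm:classification} when $\cZ_{(2)}(\Omega\fC)$ is Tannakian, that is, admits a symmetric tensor functor to $\Vect$. As $\Ver_2=\Vect$, this covers every fusion 2-category in characteristic two.

\begin{Corollary}\label{cor:explicit}
Fusion 2-categories $\fC$ such that $\cZ_{(2)}(\Omega\fC)$ is Tannakian are classified by the following data, up to isomorphism and homotopy:
\begin{enumerate}
\item A finite group $G$, and a subgroup $H$ of order prime to $p$;
\item A non-degenerate braided fusion 1-category $\cA$ with a braided $H$-action;
\item A 4-cocycle $\pi$ for $G$ with values in $\kk^\times$, and a homotopy between $\pi|_H$ and the anomaly of this action;
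\item A finite abelian $p$-group $A$ with a $G$-action, and a class $\alpha\in H^3(G;A)$.
\end{enumerate}
\end{Corollary}
\begin{proof}
The condition on $\fC$ says that the group scheme of $\cE=\cZ_{(2)}(\cB)$ is ordinary and connected, with $\omega(\cE)=\Vect$. By Nagata's theorem, this means that $\cE=\Vect_A$ for a finite abelian $p$-group $A$. By theorem \ref{thm:splitting}, we then have $\cB=\Vect_A\boxtimes\cA$ with $\cA$ non-degenerate and separable. Both factors are canonical, and $H^n(A;\kk^\times)=0$ for $n>0$. So $\Aut(\cB)=\mathrm{Aut}(A)\times\Aut(\cA)$.

We claim that $\Pic(\cB)=\Pic(\cA)$. A separable $\cB$-module $\cM$ is a condensate of a free one, so it is separable over $\Vect_A$. The group algebra of a non-trivial subgroup of $A$ is not separable. Hence $A$ acts freely on the simple objects of $\cM$. Suppose that $a\in A$ preserves an indecomposable $\cA$-module summand $\cM_0$. Then $a$ defines an invertible object of $p$-power order in the separable fusion 1-category $\End_\cA(\cM_0)$. This object is trivial by (T3), so that $a=0$ by freeness. It follows that $\cM\simeq\Vect_A\boxtimes\cM_0$ if $\cM$ is indecomposable, which proves the claim.

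The maps $\Pic(\cA)\to\pi_0\Aut(\cA)$ and $\Inv(\cA)\to\mathrm{Aut}^\otimes(Id_\cA)$ are bijective, by \cite{ENO2} and (T3). So $\B\Out(\cA)\simeq K(\kk^\times,4)$, and the map $\B\Aut(\cA)\to K(\kk^\times,4)$ is the anomaly. By \eqref{eqn:les}, the homotopy groups of $\Out(\cB)$ are $\mathrm{Aut}(A)$, $1$, $A$, and $\kk^\times$.

The map $\B\Out(\cB)\to\B\mathrm{Aut}(A)$ has a section. As $\kk^\times$ is uniquely $p$-divisible, $K(A,3)$ has no reduced cohomology with coefficients in $\kk^\times$. So both Postnikov invariants vanish, and
$$\B\Out(\cB)\simeq K(A,3)_{h\mathrm{Aut}(A)}\times K(\kk^\times,4).$$
The map from $\B\Aut(\cB)$ is the product of the section and of the anomaly. A map from $\B G$ consists of an action on $A$, together with $\alpha$ and $\pi$. Finally, $H^n(H;A)=0$ for $n>0$, so that $\alpha|_H$ has an essentially unique trivialization.
\end{proof}

\begin{Example}
If $A$ is trivial, the above list is that of \cite[Theorem A]{DHJF}, restricted to subgroups $H$ of order prime to $p$. If instead $H$, $\cA$, and $\pi$ are trivial, we obtain the linearization of the finite 2-group with homotopy groups $G$ and $A$, and Postnikov class $\alpha$. By corollary \ref{cor:grouplike}, all its simple objects are invertible. In characteristic zero, this fails as soon as $A$ is non-trivial.
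\end{Example}

\begin{Example}
Let $p\geq5$, and let $G$ be any subgroup of the symmetric group $S_n$. The even part $\Ver_p^+$ of the Verlinde category is infinitesimal, and so is $\cB=(\Ver_p^+)^{\boxtimes n}$. The permutation action gives a map $\B G\to\B\Aut(\cB)$, and so a classifying datum for every subgroup $H\subseteq G$ of order prime to $p$. The associated fusion 2-category $\fC$ has $\pi_0(\fC)\cong H\backslash G/H$, and $\Omega\fC\simeq\cB^H$ is symmetric but admits no symmetric tensor functor to $\SVect$.
\end{Example}

\end{document}
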